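\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ngl}{\operatorname{neg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\mathrm{rb}}

\title{Cascades of Phase Transitions in Exponential Random Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a dense exponential random graph model (ERGM) can undergo infinitely many first-order phase transitions as it is cooled, and that this is typical when the sufficient statistic is an induced subgraph density. For almost every graph $H$ on $m$ vertices, and for a general class of colored patterns, we describe the free energy maximizers at every inverse temperature $\beta>0$. They are block models that soften an iterated blowup of $H$ of depth proportional to $\log\beta$. Between explicit narrow windows the maximizer is unique and has $m^d$ blocks, and the number of first-order transitions in the $d$-th window grows exponentially in $d$. We then study the rainbow triangle ERGM of Bhattacharya, Dionigi, Ganguly and Zucal. Its maximizers follow the iterated $K_4$ blowup for $\log_4\beta+O(1)$ levels and no further, and its free energy is $\beta/15+\Phi(\log_4\beta)/\beta+O(\beta^{-3})$ with $\Phi$ positive and periodic. If non-edges are allowed and edges are sufficiently costly, every sufficiently deep finite blowup is in turn the unique phase, and there are again infinitely many first-order transitions.
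\end{abstract}

\section{Introduction}

Exponential random graph models (ERGMs) weight a network according to the small patterns it contains \cite{FS86}. For dense networks, Chatterjee and Diaconis \cite{CD} reduced their large-scale behavior to a variational problem over graphons. Bhattacharya, Dionigi, Ganguly and Zucal \cite{BDGZ} extended this reduction to networks with colored edges. The optimal value is the limiting free energy, its singularities are the phase transitions, and the maximizers describe typical samples. Communities appear only when the maximizers are nonconstant. In this symmetry-broken regime two basic questions are largely open (see \cite{Cha}): what are the maximizers, and how many phases does a model visit as it is cooled?

The \emph{rainbow triangle ERGM} of \cite{BDGZ} is a good example. It gives a $3$-coloring of $K_n$ with $\triangle_{\rb}$ rainbow triangles the weight $\exp(\beta\triangle_{\rb}/n)$. Its maximizer is constant for $|\beta|<1$ and nonconstant for $\beta>14.005$. As $\beta\to\infty$ the maximizers converge to an infinitely iterated blowup of a properly colored $K_4$. Among the candidates compared in \cite{BDGZ}, a two-block graphon, the one-step blowup and the two-step blowup take the lead in succession, and the authors ask how finite blowups compete as $\beta$ varies. The same question arises whenever the ground state is an iterated blowup. Such ground states are the rule for induced densities, by work of Fox, Huang and Lee (see \cite{FSW}) and of Yuster \cite{Yus} on the inducibility problem of Pippenger and Golumbic \cite{PG}. See \cite{CMM,KW} for explicit examples.

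Rigorous results at positive temperature mostly concern one or two blocks. The attractive edge--triangle ERGM has a first-order transition between constant graphons \cite{RY}. In the related large deviation problems, two-block optimizers are known near the upper-tail phase boundary \cite{LIKNY}, and the sparse triangle lower tail has a single transition, to two blocks \cite{Chin,HL}. Star constraints allow only boundedly many blocks \cite{KRRS}. The closest precedents for our results involve two varying parameters. The repulsive edge--triangle ERGM has infinitely many ground states as the direction of its parameter vector changes \cite{YRF}, and the model with hard edge and triangle constraints has infinitely many phases \cite{RS}. Infinite sequences of phases and log-periodic corrections are known in lattice models \cite{FiS,DIL}. We know of no earlier ERGM with infinitely many transitions along a line in parameter space.

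\subsection{Summary of Results}

\begin{itemize}
\item We first consider the statistic $\beta\,t(\bm H,\cdot)$ for a large \emph{rigid} colored clique $\bm H$. Induced copies of almost every graph, and rainbow cliques, are covered. Theorem \ref{thm:structure} describes the maximizers for all $\beta>0$. Theorem \ref{thm:cascade} shows that the number of first-order transitions below $\beta$ grows at least like a power of $\beta$.

\item For the rainbow triangle ERGM, Theorem \ref{thm:three} finds the depth of the hierarchy at low temperature and the log-periodic second term of the free energy.

\item With a fourth color for non-edges, Theorem \ref{thm:four} gives an infinite cascade in a model whose only statistics are edges and rainbow triangles.
\end{itemize}

The proofs are based on renormalization. Cooling the model is equivalent to increasing the measure of the vertex set. A heavy maximizer splits into parts that are joined almost deterministically, and each part nearly maximizes the same problem at a smaller mass. This continues until entropy takes over. Near each resulting hierarchy the free energy is strictly concave in the block sizes and the edge probabilities jointly, uniformly in the depth.

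Section \ref{sec:background} recalls the background and Section \ref{sec:main} states the results. Section \ref{sec:tools} develops the common estimates, and Sections \ref{sec:pfR}--\ref{sec:pf4} contain the proofs.

\section{Background on Probability Graphons and Blowups}\label{sec:background}

\subsection{The Free Energy}

Let $\Delta_k$ be the simplex of distributions on $k$ colors, and let $h(p)=-\sum_ap_a\log p_a$. A \emph{$k$-colored probability graphon} is a symmetric measurable map $\bm W:[0,1]^2\to\Delta_k$. Modulo relabeling these form a compact space in the cut distance. For a colored clique $\bm H=(K_m,\sigma)$, the density
\[
t(\bm H,\bm W)=\int_{[0,1]^m}\prod_{i<j}W_{\sigma(ij)}(v_i,v_j)\,\mathrm dv
\]
is continuous on this space. For $k=2$ it is the induced density of an ordinary graph.

\begin{theorem}[{\cite[Section 3.1]{BDGZ}}]
Let $T$ be a linear combination of densities. Give each coloring of $K_n$ the weight $\exp(n^2T)$, with $T$ evaluated at its graphon, and let $Z_n$ be the total weight. Then
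\[
\lim_{n\to\infty}\frac{\log Z_n}{n^2}=\psi:=\max_{\bm W}\Big\{T(\bm W)+\frac12\int_{[0,1]^2}h(\bm W)\Big\}.
\]
With probability $1-e^{-\Omega(n^2)}$ a sample lies within any fixed cut distance of the set of maximizers.
\end{theorem}

Our statistics are affine in one parameter $\beta$, so $\psi(\beta)$ is convex. A \emph{phase transition} is a point where $\psi$ is not analytic. It is \emph{first-order} if $\psi$ is not differentiable there. Uniqueness is always meant up to relabeling.

\subsection{Trees and Blowups}

A \emph{template} is a coloring of $K_q$. A \emph{tree} $\cT$ is finite and rooted, and each internal node has $q$ children, labeled by the vertices of the template. We \emph{organize} a graphon along $\cT$ by partitioning its vertex set into sets indexed by the leaves. A node is identified with the union of the leaves below it. The \emph{noise} at an internal node is the essential supremum, over points $u,v$ in distinct children $i,j$, of the probability under $\bm W(u,v)$ of missing the template color of $ij$.

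The \emph{$K_4$ template} has vertex set $\mathbb F_2^2$ and gives $ij$ the color $i+j$. We identify the nonzero elements with the colors $1,2,3$. Its $d$-fold iterated blowup $R_d$ colors a pair in $(\mathbb F_2^2)^d$ by the first coordinate in which the two points differ. The limit graphon $\bm W^{\rb}$ contains a copy of itself in each quarter, and every color has degree $1/3$ at every vertex. Let $t_{\rb}$ be the density of the triangle colored $1,2,3$.

\begin{theorem}[{\cite[Theorems 5 and 6]{BHL}; see also \cite[Appendix C]{BDGZ}}]\label{thm:BHL}
Every $3$-colored graphon satisfies $t_{\rb}\le1/15$, with equality only for $\bm W^{\rb}$. For $N=4^d$, the only $3$-coloring of $K_N$ with $(N^3-N)/15$ rainbow triangles is $R_d$.
\end{theorem}

\section{Main Results}\label{sec:main}

\subsection{Rigid Patterns}\label{sec:R}

Let $\bm H=(K_m,\sigma)$ be $k$-colored, with $2\le k\le m^2$. A map $\pi:[m]\to[m]$ \emph{spoils} the pair $ij$ if $\pi(i)=\pi(j)$ or $\sigma(\pi(i)\pi(j))\ne\sigma(ij)$.

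\begin{definition}
The pattern $\bm H$ is \emph{rigid} if
\begin{itemize}
\item[(i)] every map that moves $r$ vertices spoils at least $rm/40$ pairs, and
\item[(ii)] there is no set $M$ with $2\le|M|<m$ to which each outside vertex sends a single color.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:rigid}
A uniformly random $k$-coloring of $K_m$ is rigid with probability tending to $1$ as $m\to\infty$. A rainbow $K_m$ with $m\ge3$ is rigid.
\end{proposition}

Consider the ERGM with $T=\beta\,t(\bm H,\cdot)$. We use $\bm H$ as the template and put
\[
\beta_j=\tfrac12\,m^{m+(m-2)j}\log k\quad(j\ge0),\qquad\beta_{-1}=0 .
\]

\begin{theorem}\label{thm:structure}
For every $\delta\in(0,\frac1{10}]$ there is $m_0$ such that the following hold for all rigid $\bm H$ with $m\ge m_0$.
\begin{itemize}
\item[$(1)$] For every $\beta>0$, each maximizer is a step graphon whose blocks are the leaves of a tree. A node of depth $j$ is a leaf if $\beta\le(1-\delta)\beta_j$ and is internal if $\beta\ge(1+\delta)\beta_j$. A leaf of depth $j$ has measure $(1\pm\delta)m^{-j}$, and inside it each color has probability $(1\pm\delta)/k$. An internal node of depth $j$ has noise at most $\exp(-m^2\beta/(40\beta_j))$.
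\item[$(2)$] For $(1+\delta)\beta_{d-1}\le\beta\le(1-\delta)\beta_d$, the maximizer is unique, has exactly $m^d$ blocks, and depends analytically on $\beta$.
\item[$(3)$] There is a positive, continuous, nonconstant function $\Phi$ of period $(m-2)\log m$ such that
\[
\psi(\beta)=\frac{\beta}{m^m-m}+\frac{\Phi(\log\beta)}{\beta^{1/(m-2)}}+O\big(\beta^{-m/(m-2)}\big)\qquad(\beta\to\infty).
\]
\end{itemize}
\end{theorem}

The remaining values of $\beta$ form the \emph{windows} $[(1-\delta)\beta_d,(1+\delta)\beta_d]$. In the $d$-th window, each of $m^d$ blocks breaks into $m$ smaller ones. A block that has broken expands and compresses the others, which delays their turn. This produces many separate transitions.

\begin{theorem}\label{thm:cascade}
In the setting of Theorem \ref{thm:structure}, every phase transition in $(0,\infty)$ lies in a window. For each $d\ge0$ the $d$-th window contains finitely many transitions, and at least
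\[
\tfrac18\big((1-\delta)m\big)^d
\]
of them are first-order. The window with $d=0$ contains a point $\beta_*$ such that the maximizer is constant for $0<\beta<\beta_*$ and no maximizer is constant for $\beta>\beta_*$.
\end{theorem}

These results are proved in Section \ref{sec:pfR}.

\begin{remark}[Classical ERGMs]
For $k=2$ the induced density is a signed sum of ordinary homomorphism densities. Thus almost every graph defines a ray of classical ERGMs, in the sense of \cite{CD}, with infinitely many first-order transitions. The leading term in Theorem \ref{thm:structure}(3) is the known inducibility of random graphs and of rainbow cliques \cite{FSW,Yus,CMM}. Our proof does not use those results.
\end{remark}

\subsection{Rainbow Triangle ERGM}\label{sec:T3}

Now let $k=3$ and $T=\beta\,t_{\rb}$, and use the $K_4$ template.

\begin{theorem}\label{thm:three}
There are $C,c>0$ with the following property. Let $\beta\ge C$ and $d=\lfloor\log_4(\beta/C)\rfloor$. Every maximizer can be organized along the complete tree of depth $d$ so that
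\begin{itemize}
\item each node of depth $j$ has measure $4^{-j}+O(4^j\beta^{-2})$,
\item each node of depth $j<d$ has noise at most $\exp(-4^{-j}\beta/20)$, and
\item inside each leaf every color has probability at least $c$ almost everywhere.
\end{itemize}
Moreover, for a positive continuous function $\Phi$ of period $1$,
\[
\psi(\beta)=\frac{\beta}{15}+\frac{\Phi(\log_4\beta)}{\beta}+O(\beta^{-3}).
\]
\end{theorem}

The proof is given in Section \ref{sec:pf3}. In particular, a step graphon needs at least a constant times $\beta$ blocks to be optimal.

\subsection{Rainbow Triangles with Non-Edges}\label{sec:T4}

Add a color $0$, representing the absence of a tie, and let $T(\bm W)=\lambda\int W_0+\beta\,t_{\rb}(\bm W)$. Here $\lambda$ is the cost of an edge. Let $B_d$ be the blowup of $R_d$ with $4^d$ equal blocks, each colored $0$ inside.

\begin{theorem}\label{thm:four}
There are $\lambda_0,d_1,r>0$ such that the following hold for all $\lambda\ge\lambda_0$ and $d\ge d_1$.
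\begin{itemize}
\item[$(1)$] If $|\beta/(4^d\lambda)-15/2|\le r$, the maximizer is unique and analytic in $\beta$. It has $4^d$ equal blocks and is uniformly within $e^{-\lambda/2}$ of $B_d$.
\item[$(2)$] There is a first-order transition with $15/2\le\beta/(4^d\lambda)\le13$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:pf4}.

\begin{remark}[What remains open]
For the three-color model we do not prove that $\Phi$ is nonconstant or that there are infinitely many transitions, and we do not locate the first transition. The obstacle is that we have no quantitative stability version of Theorem \ref{thm:BHL}. With non-edges, Lemma \ref{lem:fill} provides a substitute. We do not compute $m_0$ or $\lambda_0$.
\end{remark}

\section{Renormalization Estimates}\label{sec:tools}

We call the models of Sections \ref{sec:R}, \ref{sec:T3} and \ref{sec:T4} (R), (T3) and (T4). In the last two the pattern is the rainbow triangle, so $m=3$. From now on we drop boldface, and $|\cdot|$ denotes the Euclidean norm of a vector.

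\subsection{Temperature as Mass}

A \emph{kernel of mass $x$} is a symmetric measurable map $W:\Omega^2\to\Delta_k$, where $\Omega$ is an atomless standard measure space of total measure $x$. Put
\[
t(W)=A\int_{\Omega^m}\prod_{i<j}W_{\sigma(ij)}(v_i,v_j),\qquad s(W)=\int_{\Omega^2}\phi(W),\qquad E(W)=t(W)+s(W)-\alpha x^m .
\]
Here $\phi(p)=p_0+\eps h(p)$, with the term $p_0$ present only in (T4), and the constants are as follows.
\[
\begin{array}{c|ccccccc}
&A&\eps&x&q&P(x_1,\dots,x_q)&\alpha&\rho(x)\\\hline
\text{(R)}&m^m&1/\log k&(\beta/\beta_0)^{1/(m-2)}&m&m^m\prod_ix_i&(1-m^{1-m})^{-1}&e^{-m^2(1+x^{m-2})/30}\\
\text{(T3)}&1&1/2&\beta&4&\sum_{i<j<l}x_ix_jx_l&1/15&e^{-x/(20\eps)}\\
\text{(T4)}&1&1/(2\lambda)&\beta/\lambda&4&\sum_{i<j<l}x_ix_jx_l&1/15&e^{-x/(20\eps)}
\end{array}
\]
If $E(x)$ is the maximum of $E(W)$ over kernels of mass $x$, then
\begin{equation}\label{eq:psi}
\psi(\beta)=\frac{\alpha x^m+E(x)}{2\eps x^2}.
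\end{equation}

Each template has the following property.
\begin{itemize}
\item[$(*)$] Map the vertices of the pattern to the template, not all to one vertex, so that each pair with distinct images keeps its color. Then the map is injective. If the template vertices have masses $x_i$, these maps have total weight $P/A$.
\end{itemize}
In (R), the fibers are singletons by (ii), and the map is the identity by (i). For the triangle, a map with two images would repeat a color.

By $(*)$, joining kernels $W_i$ of masses $x_i$ by the template colors gives a kernel of mass $x=\sum x_i$ and value $\sum E(W_i)-Q$, where
\[
Q=\alpha x^m-P-\alpha\sum_ix_i^m .
\]
Write $\xi_i=x_i-x/q$. The choice of $\alpha$ makes $Q=0$ when $\xi=0$. Hence
\begin{equation}\label{eq:super}
E(x)\ge\sum_iE(x_i)-Q,\qquad E(x)\ge qE(x/q),\qquad E(x)\ge0,
\end{equation}
where the last inequality follows by iterating the second.

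\emph{Dilating} $W$ to mass $x'$, by rescaling the measure, changes its value to $s(W)(x'/x)^2-(s(W)-E(W))(x'/x)^m$. The derivative at $x'=x$ is the \emph{slope}
\begin{equation}\label{eq:mu}
\mu(W)=\frac{mE(W)-(m-2)s(W)}{x}.
\end{equation}
The dilations of a maximizer touch $E$ from below, so $E'(x)=\mu(W)$ wherever $E$ is differentiable. Computing also their second derivative, we get the following. If $s(W),E(W)\le Bx$ for all maximizers, then
\begin{equation}\label{eq:semi}
E\text{ is $mB$-Lipschitz},\qquad E(x)+2m^2Bx\log x\text{ is convex}.
\end{equation}

\subsection{Nearly Optimal Kernels}

Following Ekeland \cite{Eke}, call $W$ \emph{$\eta$-optimal} if $E(W')\le E(W)+\eta\|W'-W\|$ for every $W'$ on the same space. Here $\|W'-W\|$ is the integral of the total variation distance. Call $W$ \emph{admissible} if this holds with $\eta(x)=\rho(x)^{1/3}$. Maximizers are admissible.

For a \emph{row} $w:\Omega\to\Delta_k$, let $f(w)$ be $2\int\phi(w)$ plus the $m$ integrals obtained from $t(W)$ by replacing one variable with a new vertex whose row is $w$. The rows $W(v,\cdot)$ have average $f$-value $(mt(W)+2s(W))/x$. Let $\Lambda^{ij}(u,v)$ be obtained from $t(W)$ by fixing $v_i=u$, $v_j=v$ and deleting the factor of $ij$. Let $\Lambda_a$ be the sum of $\Lambda^{ij}$ over ordered pairs of color $a$. In (T4) put $\Lambda_0=2$.

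\begin{lemma}\label{lem:first}
If $W$ is $\eta$-optimal, then $E(W)\ge E(x)-\eta x^2$, and almost everywhere
\[
f(W(v,\cdot))\ge\sup_wf(w)-2\eta x,\qquad\big|2\eps\log(W_a/W_b)-(\Lambda_a-\Lambda_b)\big|\le2\eta .
\]
\end{lemma}

\begin{proof}
The first claim is immediate. Giving the row $w$ to a small set $S$ changes $E$ by $\int_S[f(w)-f(W(v,\cdot))]\,\mathrm dv+O(|S|^2)$, and the norm of the change is at most $2|S|x$. Using a countable dense set of rows gives the second claim.

For the third, which for $\eta=0$ is the Euler--Lagrange equation of \cite{BDGZ}, move infinitesimally from $W$ toward an arbitrary $W'$ and use the concavity of $h$. This shows that almost everywhere $W(u,v)$ maximizes $\frac12\langle\Lambda,p\rangle+\eps h(p)-\eta\,d_{\rm TV}(p,W(u,v))$ over $p\in\Delta_k$. So its entries are positive, and shifting probability between $a$ and $b$ gives the bound.
\end{proof}

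We say that $W$ \emph{splits} if it is organized along the tree of depth one with noise at most $\rho(x)$ and with all $x_i\le x/3$. We use this only in the following range: in (R), $m$ is large and $x^{m-2}\ge1/2$; in (T3) and (T4), $x\ge1$, $\eps\le1/2$ and $x/\eps$ is large. We write $\ngl(x)$ for any quantity of absolute value at most $\rho(x)^c$, with $c>0$ absolute. In the stated range, $\ngl(x)$ absorbs factors of size $(mx/\eps)^{O(m)}$.

\begin{lemma}\label{lem:inherit}
If $W$ has parts $W_1,\dots,W_q$ with noise $\ngl(x)$, then
\begin{equation}\label{eq:add}
E(W)=\sum_iE(W_i)-Q+\ngl(x),\qquad s(W)=\sum_is(W_i)+\ngl(x).
\end{equation}
If $W$ is admissible and splits, then each $W_i$ is $2\eta(x)$-optimal and hence admissible. Moreover,
\begin{equation}\label{eq:rec}
E(x)=\sum_iE(x_i)-Q+\ngl(x),\qquad Q\le\sum_i\big(E(x_i)-E(x/q)\big)+\ngl(x).
\end{equation}
\end{lemma}

\begin{proof}
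Let $\rho$ be the noise. By $(*)$, a tuple not counted by $P$ or by some $t(W_i)$ has a factor at most $\rho$. A tuple counted by $P$ has integrand at least $1-m^2\rho$. On pairs in different parts, $\phi\le3k\sqrt\rho$. This proves \eqref{eq:add}.

For the same reason, replacing $W_i$ by $W_i'$ changes $E(W)-E(W_i)$ by at most $Am^2x^{m-2}\rho\|W_i'-W_i\|$. When $W$ splits, this coefficient is at most $\eta(x)$, and $2\eta(x)\le\eta(x_i)$. Now \eqref{eq:rec} follows from \eqref{eq:add}, \eqref{eq:super} and Lemma \ref{lem:first}.
\end{proof}

\subsection{Concavity Along a Tree}

Parametrize each leaf of a tree by $[0,1]$. A kernel organized along the tree is then given by leaf masses $y_u$ and blocks $W^{uv}:[0,1]^2\to\Delta_k$, which we use as linear coordinates. A node $\nu$ has mass $x_\nu$ and, if internal, associated quantities $\xi_\nu$ and $Q_\nu$. Dots denote derivatives along a line segment.

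Let $\cD$ be a closed convex set of such kernels, invariant under relabelings inside leaves. We assume (R) with $m$ large or (T4) with $\eps$ small, and the following on $\cD$.
\begin{itemize}
\item[(D1)] Every internal node has mass in the above range and noise $\ngl(x_\nu)$.
\item[(D2)] In (R), $y_u\le1.1$, $|\log(kW^{uu}_a)|\le1/10$, and $y_u\ge1/(2m)$ unless $u$ is the root. In (T4), $5\le y_u\le16$ and $W^{uu}_0\ge1-e^{-1/(4\eps)}$.
\item[(D3)] There are constants with $\ddot Q_\nu\ge K_\nu|\dot\xi_\nu|^2-b_\nu\dot x_\nu^2$. Defining $L_u=5$ at leaves and $L_\nu=b_\nu+\max_iL_{\nu i}/q$ at a node with children $\nu i$, we have $\max_iL_{\nu i}\le K_\nu$.
\end{itemize}

\begin{lemma}\label{lem:concave}
Let $e(x)$ be the maximum of $E$ over members of $\cD$ of mass $x$. It is attained at exactly one kernel, which is constant on blocks. The function $e(x)-L_{\rm root}x^2/2$ is concave. If this kernel is interior to $\cD$ among block-constant kernels, then it and $e$ are analytic near $x$.
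\end{lemma}

\begin{proof}
Put
\[
J_{uv}=\eps y_uy_v\int\sum_a\frac{(\dot W^{uv}_a)^2}{W^{uv}_a},\qquad N_\nu=\sum_{u\subset\nu}\dot y_u^2+\sum_{u,v\subset\nu}J_{uv}.
\]
Group the terms of $t+s$ by the smallest node containing all their points. This gives
\[
E=\sum_{\nu\text{ internal}}(S_\nu-Q_\nu)+\sum_{u\text{ leaf}}E(W^{uu}),
\]
where $S_\nu$ is the contribution of the group of $\nu$ minus $P$.

Fix $\nu$, and let $\rho$ bound its noise. By $(*)$ and telescoping, the polynomial part of $S_\nu$ is a sum of $(mx_\nu)^{O(m)}$ integrals of products. Each product has a factor that is a sum of off-template coordinates of a block $uv$ separated at $\nu$. This factor is at most $\rho$. By Cauchy--Schwarz its derivative has $L^2$ norm at most $(\rho J_{uv}/(\eps y_uy_v))^{1/2}$. The derivative of any other coordinate obeys the corresponding bound without $\rho$. So the polynomial part has second derivative $\ngl(x_\nu)N_\nu$.

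The entropy of a block separated at $\nu$ has second derivative
\[
2\dot y_u\dot y_v\,\eps\!\int h+2(\dot y_uy_v+y_u\dot y_v)\,\eps\!\int\dot h-J_{uv}.
\]
Here $h\le k\sqrt\rho$ and $\dot h^2\le(\sum_a\dot W_a^2/W_a)(\sum_aW_a\log^2W_a)$, and the last sum is $O(k\sqrt\rho)$. Therefore
\[
\ddot S_\nu\le-\sum_{uv\text{ separated at }\nu}J_{uv}+\ngl(x_\nu)N_\nu .
\]
Masses grow geometrically along a branch, so the errors add up to $o(1)N_{\rm root}$.

Next consider a leaf, where $-\alpha y_u^m$ is concave. In (T4) the same estimates bound the second derivative by $2\dot y_u^2-J_{uu}+o(1)N_u$. In (R), $\dot h=-\sum_a\dot W_a\log(kW_a)$, so the entropy contributes at most $2\dot y_u^2+0.4|\dot y_u|\sqrt{\eps J_{uu}}-J_{uu}$. Each term in the second derivative of $t$ retains $\binom m2-2$ factors below $0.56$, so $t$ contributes $o(1)N_u$.

Altogether $\ddot E\le-\sum\ddot Q_\nu+4\sum\dot y_u^2-\frac12\sum J_{uv}$. Since $\sum_i\dot x_{\nu i}^2=|\dot\xi_\nu|^2+\dot x_\nu^2/q$, induction from the leaves using (D3) gives
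\[
\ddot E\le L_{\rm root}\,\dot x^2-\sum_u\dot y_u^2-\tfrac12\sum_{u,v}J_{uv}.
\]
Thus $E$ is strictly concave at fixed mass, and $E-L_{\rm root}x^2/2$ is concave. Averaging over relabelings inside leaves shows that replacing each block by its mean does not decrease $E$. This gives existence, and strict concavity gives uniqueness. Partial maximization preserves concavity. Finally, the Hessian at fixed mass is negative definite, so the analytic implicit function theorem applies.
\end{proof}

\section{Proofs from Section \ref{sec:R}}\label{sec:pfR}

In this section $o(1)$ refers to $m\to\infty$, uniformly in all other data except $\delta$. Put $\gamma=x^{m-2}$, $\theta=e^{-\sqrt m}$ and $z=m\xi/x$.

\subsection{Proof of Proposition \ref{prop:rigid}}

If $\pi$ moves $r$ vertices, at least $r(m-2)/2$ pairs $e$ have $\pi(e)\ne e$. In a rainbow clique all of these are spoiled, and (ii) is clear.

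For a random coloring, draw an arc $e\to\pi(e)$ for each such pair that is not collapsed to a point. Deleting one arc from every cycle leaves a forest containing at least half of the arcs. Along the forest the events $\sigma(e)\ne\sigma(\pi(e))$ are independent and have probability at least $1/2$. So the number of spoiled pairs dominates $\mathrm{Bin}(\lceil r(m-2)/4\rceil,1/2)$, and (i) fails for $\pi$ with probability $e^{-\Omega(rm)}$. There are at most $m^{2r}$ such maps. Condition (ii) fails with probability at most $\sum_{r=2}^{m-1}\binom mr2^{-(r-1)(m-r)}=o(1)$. \hfill$\Box$

\subsection{The Roles of Vertices}

The next lemma says that if a kernel has many copies of $\bm H$ through even one pair, then each vertex can play essentially one role. The use of a small set of vertices that distinguishes all the others comes from the inducibility literature \cite{FSW,Yus}.

\begin{lemma}\label{lem:roles}
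Let $W$ be any kernel. Either $\Lambda^{ij}\le\theta\gamma$ everywhere for all $i\ne j$, or $s(W)=o(x^2)$ and there is a partition $V_1,\dots,V_m$ such that $\Lambda^{ij}(u,v)\le\theta\gamma$ whenever $u\notin V_i$.
\end{lemma}

\begin{proof}
By dilation assume $x=1$. A \emph{frame} is a family of functions $g_l\ge0$, indexed by a set $L\subset[m]$ of size $n\ge m-201\log m$, such that $\sum_lg_l\le1$ and
\[
\int\prod_{l\in L}g_l(v_l)\prod_{l<l'}W_{\sigma(ll')}(v_l,v_{l'})>\theta m^{-m}.
\]

\emph{Step 1: a large rooted count gives a frame.} Applying (i) to a map that moves one vertex shows that any two vertices receive different colors from at least $m/50$ others. Given $i,j$, a random choice therefore yields $S\subset[m]\setminus\{i,j\}$, of size at most $200\log m+1$, such that the vectors $(\sigma(lp))_{p\in S}$ are distinct for $l\in L=[m]\setminus(S\cup\{i,j\})$. For any points $(v_p)_{p\in S}$, the functions
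\[
g_l=W_{\sigma(il)}(u,\cdot)\,W_{\sigma(jl)}(v,\cdot)\prod_{p\in S}W_{\sigma(lp)}(v_p,\cdot)
\]
then have sum at most $1$. If $\Lambda^{ij}(u,v)>\theta$, they form a frame for some choice of these points.

\emph{Step 2: a frame is an approximate blowup.} Let $a_l=\int g_l$. Let $\epsilon_{ll'}$ be the mean of $1-W_{\sigma(ll')}$ under the density $g_l\otimes g_{l'}/(a_la_{l'})$. The pairs of $L$ decompose into at most $m$ matchings. Keeping only the factors of the best matching bounds the integral above by $\prod a_l\cdot\exp(-\frac1m\sum\epsilon_{ll'})$. Since $\sum a_l\le1$ and $m^m/n^n=e^{O(\log^2m)}$,
\[
\sum_l\big(na_l-1-\log(na_l)\big)+\frac1m\sum_{l<l'}\epsilon_{ll'}\le2\sqrt m .
\]
Hence $\sum_l|a_l-1/m|=o(1)$ and $\sum\epsilon_{ll'}=o(m^2)$.

Sample a uniform point $Z$ and a label $\ell\in[m]$ with $\Prob(\ell=l\mid Z)\ge g_l(Z)$ for $l\in L$. The law of $\ell$ is within $o(1)$ of uniform. Take an independent copy $(Z',\ell')$ and draw a color from $W(Z,Z')$. With probability $1-o(1)$ the labels differ and the color is $\sigma(\ell\ell')$. Fano's inequality gives $s(W)=o(1)$.

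\emph{Step 3: any two frames agree.} Let $\ell,\ell^*$ be the labels of two frames, conditionally independent given $Z$. Define a random map $\pi$ by drawing each $\pi(l)$ independently from the law of $\ell^*$ given $\ell=l$, or arbitrarily if this is undefined. By Step 2, applied to both frames with the same drawn color, $\pi$ spoils $o(m^2)$ pairs in expectation. By (i) it moves $o(m)$ vertices in expectation. So $\Prob(\ell\ne\ell^*)=o(1)$.

\emph{Step 4: the partition.} If there is no frame, the first alternative holds. Otherwise fix one, with label $\ell^*$. Let $p_i(u)$ be the expectation of $W_{\sigma(i\ell^*)}(u,Z)$, read as $0$ when $\ell^*=i$. For $i\ne i'$, the vertices that distinguish them give $p_i+p_{i'}\le2-1/50+o(1)$. Put $u$ in $V_i$ for the least $i$ maximizing $p_i(u)$.

If $\Lambda^{ij}(u,v)>\theta$, Step 1 gives a frame with $g_l\le W_{\sigma(il)}(u,\cdot)$. Setting $g_l=0$ for $l\notin L$, we get
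\[
p_i(u)\ge\mathbb E\,g_{\ell^*}(Z)\ge\Prob(\ell=\ell^*)-\Big(1-\sum_la_l\Big)=1-o(1).
\]
Thus $u\in V_i$.
\end{proof}

\begin{lemma}\label{lem:dich}
An admissible kernel satisfies one of the following.
\begin{itemize}
\item[(a)] $\gamma\le1+o(1)$, $t(W)\le\theta x^m$, and $|\log(kW_a)|=o(1)$ almost everywhere.
\item[(b)] $\gamma\ge1-o(1)$, $t(W)\ge(1-o(1))x^m$, and $W$ splits with $|z|=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparison with a balanced blowup and with the uniform kernel gives
\[
t(W)+s(W)\ge\max(x^m,x^2)-o(x^2).
\]
In the first alternative of Lemma \ref{lem:roles}, $t(W)\le\theta x^m$ and $s(W)\le x^2$. So $\gamma\le1+o(1)$, and Lemma \ref{lem:first} gives (a).

In the second alternative, $t(W)\le P+m\theta x^m$ and $P=x^m\prod(1+z_i)\le x^m$. Since $s(W)=o(x^2)$, we get $\gamma\ge1-o(1)$, and both $t(W)$ and $P$ are $(1-o(1))x^m$. As $\sum z_i=0$, this forces $|z|=o(1)$.

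By Lemma \ref{lem:first}, almost every row has $f\ge(1-o(1))mx^{m-1}$. Entropy contributes at most $2x$. Tuples in which some $v_l\notin V_l$ contribute at most $2m\theta x^{m-1}$. So for almost every $u\in V_i$, if $v_i=u$ and the other $v_l$ are uniform in $V_l$, the integrand of $t$ has mean $1-o(1)$.

Now take such points $u\in V_i$ and $v\in V_j$. The integrand of $\Lambda^{ij}(u,v)$ is at least $X+X'-1$, where $X$ is the product over pairs avoiding $j$ and $X'$ is the product over pairs avoiding $i$. Hence $\Lambda^{ij}(u,v)\ge(1-o(1))m^2\gamma$. Every other $\Lambda^{i'j'}(u,v)$ is at most $\theta\gamma$. Lemma \ref{lem:first} now bounds the noise by $k^{1-m^2\gamma/3}\le\rho(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}\label{sec:pfstructure}

\emph{The function $Q$.} We have $Q=x^m\chi(z)$, where
\[
\chi(z)=\alpha-\prod_i(1+z_i)-\alpha m^{-m}\sum_i(1+z_i)^m .
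\]
On the hyperplane $\sum z_i=0$, both $\chi$ and its gradient vanish at $0$. For $|z|\le1/100$ its Hessian is the identity up to $O(|z|+m^{-m/2})$, and lies between $0.9$ and $1.1$. Thus
\begin{equation}\label{eq:Q}
Q=\tfrac12m^2\gamma|\xi|^2\big(1+O(|z|+m^{-m/2})\big),\qquad Q\ge0.45\,m^2\gamma|\xi|^2 .
\end{equation}
Along a segment, $x\ddot z=-2\dot x\dot z$ and $x\dot z=m\dot\xi-z\dot x$. Therefore
\begin{equation}\label{eq:Qdd}
\ddot Q\ge\gamma\big(0.9|x\dot z|^2-2.2m|z||\dot x||x\dot z|\big)\ge m^2\gamma\big(0.6|\dot\xi|^2-13|z|^2\dot x^2\big).
\end{equation}

\emph{The tree of a maximizer.} Apply Lemmas \ref{lem:dich} and \ref{lem:inherit} repeatedly. This organizes a maximizer along a tree whose internal nodes are in case (b) and whose leaves are in case (a). The errors $\ngl(x_\nu)$ sum to $o(x)$, so \eqref{eq:add} gives
\begin{equation}\label{eq:leaves}
s(W)=(1+o(1))\sum_uy_u^2+o(x),\qquad0\le E(x)\le\sum_uy_u^2\big(1-(1-\theta)y_u^{m-2}\big)+o(x).
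\end{equation}
So \eqref{eq:semi} holds with $B=2$. By \eqref{eq:rec} and \eqref{eq:Q}, every internal node then satisfies $0.45x^m|z|^2\le2\sqrt m\,x|z|+\ngl(x)$, whence
\begin{equation}\label{eq:balance}
|z_\nu|\le5\sqrt m\,x_\nu^{1-m}.
\end{equation}

Consequently, a node of depth $j$ whose parent has mass at least $2$ satisfies $x_\nu^{m-2}=(1+o(1))\beta/\beta_j$. Every other node except the root is a leaf of mass $(1+o(1))xm^{-j}\le3/m$. With Lemma \ref{lem:dich}, this proves all of (1) except that the maximizer is constant on blocks.

\emph{Local concavity.} Fix $\bar x$ and a tree $\cT$ that occurs for a maximizer of mass within a factor $1\pm m^{-2}$ of $\bar x$. For a node of depth $j$ put $\bar x_\nu=\bar xm^{-j}$ and $\zeta_\nu=\min(1/100,\,m\bar x_\nu^{1-m})$. Let $\cD_\cT$ consist of the kernels in this mass range with
\[
|z_\nu|\le\zeta_\nu,\qquad\text{noise at $\nu$ at most }\rho(\bar x_\nu)^{1/2},\qquad|\log(kW^{uu}_a)|\le1/10 .
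\]
This set is convex, because the first condition reads $m|\xi_\nu|\le\zeta_\nu x_\nu$. On it, $x_\nu^{m-2}=(1+o(1))\bar x_\nu^{m-2}$ at internal nodes, and (D1) and (D2) hold. By \eqref{eq:Qdd}, (D3) holds with
\[
K_\nu=\tfrac13m^2\bar x_\nu^{m-2},\qquad b_\nu=14m^2\bar x_\nu^{m-2}\zeta_\nu^2,
\]
since inductively $L_\nu\le m^2\bar x_\nu^{m-2}$ at internal nodes.

A maximizer with tree $\cT$ satisfies the three displayed conditions even with $\zeta_\nu/2$, $\rho^{2/3}$ and $1/20$. By Lemma \ref{lem:concave} it is constant on blocks, and it is the only maximizer with that tree and mass. Its entries are positive by Lemma \ref{lem:first}, so it is an interior point. Distinct leaves have distinct rows, because any two vertices of $\bm H$ are distinguished by a third. Outside the windows only the complete tree occurs. This proves (1) and (2).

\emph{The expansion.} By \eqref{eq:rec}, \eqref{eq:balance} and the Lipschitz bound, $0\le E(x)-mE(x/m)=O(x^{2-m})$. So $m^{-j}E(m^jx)$ increases to a Lipschitz function $\mathcal E$ with $\mathcal E(mx)=m\mathcal E(x)$ and $E=\mathcal E+O(x^{2-m})$. It is positive because $E(y)\ge y^2-\alpha y^m>0$ for small $y$. The ratio $E(x)/x$ is at least $1/2-o(1)$ at $x=m^d/2$. By \eqref{eq:leaves} it is at most $\delta+o(1)$ at the left end of each window. So $\mathcal E(x)/x$ is not constant, and \eqref{eq:psi} gives (3). \hfill$\Box$

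\subsection{Proof of Theorem \ref{thm:cascade}}

\emph{Piecewise analyticity.} Fix $\bar x$, and consider the finitely many trees that occur for maximizers along some sequence of masses tending to $\bar x$. For each such tree a subsequence of these maximizers converges in the block coordinates. The limit is a maximizer at $\bar x$ that satisfies the stronger conditions above, so it is interior to $\cD_\cT$. By Lemma \ref{lem:concave}, near $\bar x$ the function $E$ is the maximum of finitely many analytic functions $e_\cT$. Hence transitions are isolated. By Theorem \ref{thm:structure}(2) they lie in the windows.

The density $t(\bm H,\cdot)$ of the maximizers is nondecreasing in $\beta$. By Lemma \ref{lem:dich}, it is at most $\theta m^{-m}$ when the root is a leaf and at least $m^{-m}/2$ otherwise. This gives $\beta_*$.

\emph{The total size of the jumps.} In the $d$-th window, nodes of depth $d$ have $L_\nu\le m^2/2$, and nodes of depth $d-j$ with $j\ge1$ have $b_\nu\le m^{-2j}$. Thus $L_{\rm root}\le m^{2-d}$, and $E''\le m^{2-d}$ between transitions. The window has length at most $3\delta m^{d-1}$ in the variable $x$. So the smooth pieces raise $E'$ by at most $3\delta m$.

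At the left end all leaves have mass $1+o(1)$, and \eqref{eq:mu} and \eqref{eq:leaves} give $E'\le-(1-\delta-o(1))m$. At the right end all leaves have mass $o(1)$, so $E'\ge-o(m)$. The jumps of $E'$ therefore total at least $(1-4\delta-o(1))m\ge m/2$. The theorem now follows from the next lemma, which bounds each jump by $\omega_d$.

\begin{lemma}
Let $\omega_j=4m((1-\delta)m)^{-j}$, $K_j=m^{2+(m-2)j}$ and $X_j=\{x:|x-m^j|\le m^{j-1}+m^{-2}\}$. On every subinterval of $X_j$ of length $\omega_j/K_j$, the one-sided derivatives of $E$ differ by at most $\omega_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is the Lipschitz bound. Assume the claim for $j$, and write $\omega=\omega_j$. Let $I\subset X_{j+1}$ have length $\omega_{j+1}/K_{j+1}$ and midpoint $x_0$. Put $K=m^2x_0^{m-2}$, which lies in $[K_{j+1}/4,4K_{j+1}]$. The interval $I^+$ centered at $x_0$ of length $\delta\omega/K$ contains $I$ in its middle third.

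Take a maximizer of mass $x\in I^+$. By \eqref{eq:balance} its parts have masses in $X_j$. Using \eqref{eq:rec}, \eqref{eq:Q}, $\sum\xi_i=0$ and the induction hypothesis,
\[
0.4K|\xi|^2\le\sum_i\big(\omega|\xi_i|+K_j\xi_i^2\big)+\ngl(x).
\]
As $K_j=o(K)$, we get $|\xi|\le3\sqrt m\,\omega/K$. So all these masses lie in the interval $I^-$ centered at $x_0/m$ of length $m\omega/K\le\omega/K_j$.

By \eqref{eq:semi}, the function $g(y)=E(y)+3m^2(y-x_0/m)^2$ is convex on $I^-$. Its slopes lie in an interval of length $\omega'=(1+o(1))\omega$. Extend $g$ convexly to $\mathbb R$ with the same range of slopes, and define
\[
G(x)=\max_{\sum\xi_i=0}\Big\{\sum_ig(x/m+\xi_i)-\frac K2|\xi|^2\Big\}.
\]
An optimal $\xi$ has $|\xi_i|\le\omega'/K$, so it also uses only $I^-$. Since $K\ge m^m/4$, equations \eqref{eq:super}, \eqref{eq:rec} and \eqref{eq:Q} give
\begin{equation}\label{eq:EG}
E=G+o\big(\omega^2/(m^2K)\big)\quad\text{on }I^+.
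\end{equation}

Write $g(y)=\max_p(py-g^*(p))$ and maximize over $\xi$ first. This gives
\[
G(x)=\max_{p_1,\dots,p_m}\Big\{\frac{xM}{m}-\frac{M^2}{2Km}+\sum_i\Big(\frac{p_i^2}{2K}-g^*(p_i)\Big)\Big\},\qquad M=\sum_ip_i .
\]
So $G$ is convex, with slopes $M/m$. Let $p,p'$ be optimal at points $x\le x'$ of $I^+$, with $M'>M$. Choose $i$ with $\Delta=p_i'-p_i>0$, and exchange the $i$-th coordinates of $p$ and $p'$. The sum of the two objective values changes by
\[
\frac\Delta m\Big(\frac{M'-M-\Delta}{K}-(x'-x)\Big),
\]
which cannot be positive. Hence $M'-M\le\omega'+K(x'-x)$. The slopes of $G$ on $I^+$ thus differ by at most $(1+\delta+o(1))\omega/m$.

By \eqref{eq:semi}, the derivatives of $E$ on $I$ lie between its difference quotients over the two outer thirds of $I^+$, up to $o(\omega/m)$. By \eqref{eq:EG} these agree with the quotients of $G$ up to $o(\omega/m)$. Since $1+\delta+o(1)\le1/(1-\delta)$, the claim holds for $j+1$.
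\end{proof}

\section{Proofs from Section \ref{sec:T3}}\label{sec:pf3}

The lemmas of this section cover both (T3) and (T4), with constants independent of $\eps\le1/2$.

\subsection{Two Extremal Estimates}

The first estimate extends the blowup argument by which \cite{BHL} obtains the bound $(N^3-N)/15$. Let $d_0(v)=\int W_0(v,\cdot)$.

\begin{lemma}\label{lem:fill}
Every $4$-colored kernel satisfies
\begin{multline*}
t(W)+\frac1{15}\int d_0^2+\frac2{45}\int W_0(u,v)W_0(u,w)\big(1-W_0(v,w)\big)\\
+\frac13\sum_{1\le b<c\le3}\int W_0(u,v)W_b(u,w)W_c(v,w)\le\frac{x^3}{15}.
\end{multline*}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:BHL} to the $3$-colored kernel on $\Omega\times[0,1]$ with coordinates $W_a(u,v)+W_0(u,v)W^{\rb}_a(u',v')$. In the expansion of its rainbow count, terms with one, two or three factors $W_0$ have coefficients $1/3$, $1/9$ and $1/15$. Now use $\frac19=\frac1{15}+\frac2{45}$ and $\int d_0^2=\int W_0(u,v)W_0(u,w)$.
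\end{proof}

For a row $w:[0,1]\to\Delta_3$, let $\Gamma(w)=\sum_{b<c}\iint w_b(u)w_c(v)W^{\rb}_{b+c}(u,v)$. The rows of $W^{\rb}$ have $\Gamma=1/5$. The replacement argument of Lemma \ref{lem:first}, applied to Theorem \ref{thm:BHL}, gives $\Gamma(w)\le1/5$ for every $w$.

\begin{lemma}\label{lem:row}
If $\Gamma(w)\ge1/5-o(1)$, there is $l\in\mathbb F_2^2$ with the following property. On each quarter $i\ne l$, the color $i+l$ has average $1-o(1)$. On quarter $l$, no color has average above $3/5+o(1)$.
\end{lemma}

\begin{proof}
Since all degrees are $1/3$, a row with color averages $p_1,p_2,p_3$ has
\[
\Gamma\le\tfrac13\big(p_2+p_3+\min(p_2,p_3)\big)\le\tfrac12(1-p_1),
\]
and likewise for the other colors. For each quarter $i$, independently draw a color from the average of $w$ on it, and let $Y_i\ne i$ be that color plus $i$. Let $M_i$ be the largest atom of $Y_i$. Quarters $i$ and $j$ complete a rainbow triangle exactly when $Y_i=Y_j$. Self-similarity therefore gives
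\[
16\,\Gamma(w)\le\Psi:=\sum_{i<j}\Prob(Y_i=Y_j)+\sum_i\min\Big(\frac15,\frac{1-M_i}2\Big).
\]
By compactness it suffices to show that $\Psi\le16/5$, with equality only if for some $l$ we have $Y_i=l$ surely for all $i\ne l$, and $M_l\le3/5$.

In the law of each $Y_i$, the function $\Psi$ is affine on the hexagon $\{M_i\le3/5\}$ and on each of the three corner triangles. The vertices of these cells are the point masses and the \emph{mixed} laws, which are the permutations of $(\frac35,\frac25,0)$. Suppose every law is a vertex, and $n$ of them are mixed. Four equal values are impossible, and without three equal values there are at most two equal pairs. So
\[
\Psi\le2+p+\frac n5,\qquad p=\sum_l\prod_{i\ne l}\Prob(Y_i=l).
\]
At most two terms of $p$ are nonzero, since each law has at most two atoms. If at most one is nonzero, then $p\le\min(1,(3/5)^{n-1})$. If the terms $l$ and $l'$ are nonzero, the other two laws are mixed on $\{l,l'\}$. Then $p\le13/25$, and $p\le\frac35\cdot\frac{13}{25}$ when $n=4$. In all cases $\Psi\le16/5$, with equality only when $n=1$ and $p=1$, which is a configuration of the stated form.

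A general maximizer is a product of mixtures of vertices, and every resulting configuration must be a maximizer. Changing one law cannot change $l$. So $Y_i=l$ for $i\ne l$, and equality then forces $M_l\le3/5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

\begin{lemma}\label{lem:split}
There is $x_0$ such that every admissible kernel of mass $x\ge x_0$ splits, with $|\xi|\le x/100$.
\end{lemma}

\begin{proof}
Let $x\to\infty$. Since $E(x)\ge0$ and $\phi\le2$, we have $t(W)\ge x^3/15-3x^2$. By Lemma \ref{lem:fill} the color $0$ has density $o(1)$. Share its probability equally among the other colors. By Theorem \ref{thm:BHL} and compactness, the resulting graphon is close to $W^{\rb}$ in cut distance. After relabeling it is also close in $L^1$, because the $L^1$ distance to a $\{0,1\}$-valued graphon is an affine functional.

By Lemma \ref{lem:first}, almost every row, with its color $0$ shared in the same way, has $\Gamma\ge1/5-o(1)$. Put the vertex in $V_l$ for the $l$ given by Lemma \ref{lem:row}. Then $V_l$ differs from quarter $l$ by a set of measure $o(x)$.

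Let $u\in V_i$ and $v\in V_j$ with $i\ne j$. The two remaining quarters give $\Lambda_{i+j}(u,v)\ge x/2-o(x)$. For any other nonzero color $a$, only quarters $i$ and $j$ contribute more than $o(x)$, so $\Lambda_a(u,v)\le\frac35\cdot\frac x2+o(x)$. Also $\Lambda_0=2$. Lemma \ref{lem:first} bounds the noise by $3e^{-x/(11\eps)}\le\rho(x)$.
\end{proof}

Split an admissible kernel repeatedly until all masses are below $x_0$. Summing over the nodes shows that $s(W)$ and $\int h(W)$ are $O(x)$. Also $E(W)\le s(W)$ by Lemma \ref{lem:fill}. So \eqref{eq:semi} holds with an absolute constant $B$. A direct expansion gives
\begin{equation}\label{eq:Q4}
Q=\frac x5|\xi|^2-\frac25\sum_i\xi_i^3,
\end{equation}
which is at least $x|\xi|^2/6$ when $|\xi|\le x/100$. Now \eqref{eq:rec} and the Lipschitz bound yield, for $x\ge x_0$,
\begin{equation}\label{eq:bal4}
|\xi|=O(1/x),\qquad0\le E(x)-4E(x/4)=O(1/x).
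\end{equation}

Take (T3), where $x=\beta$. By \eqref{eq:bal4}, nodes of depth $j\le d$ have mass $4^{-j}\beta+O(4^j/\beta)$, provided $C$ is large. This gives the measures and the noise bounds. The leaves are admissible kernels of bounded mass, so Lemma \ref{lem:first} bounds all their entries from below.

Finally, $4^{-j}E(4^jx)$ increases to a Lipschitz function $\mathcal E$ with $\mathcal E(4x)=4\mathcal E(x)$ and $E=\mathcal E+O(1/x)$. It is positive because $E(y)>0$ for small $y$. The expansion follows from \eqref{eq:psi}, with $\Phi(\log_4x)=\mathcal E(x)/x$. \hfill$\Box$

\section{Proofs from Section \ref{sec:T4}}\label{sec:pf4}

At depth $d$ we write $x=4^dy$ and put $g(y)=y-y^2/15$. Constants $C$ do not depend on $d$ or $\eps$.

\subsection{The Problem without Entropy}

Let $E_0(W)=t(W)+\int d_0-x^3/15$. Then $E_0(B_d)=xg(y)$, and the slope of $B_d$ is $2y-y^2/5$.

\begin{lemma}\label{lem:peak}
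Every kernel has $E_0(W)\le15x/4$. If $y=15/2$, equality holds only for $B_d$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:fill} gives $E_0\le\int g(d_0)\le15x/4$. Equality forces $d_0=15/2$ almost everywhere, and both triple integrals in that lemma vanish.

By the first, $W_0=1$ on pairs inside the support of $W_0(u,\cdot)$, for almost every $u$. As all degrees are $15/2$, this support has measure $15/2$ and sends no color $0$ to its complement. So $W_0$ is a union of $4^d$ equal cliques. By the second, an outside vertex sends a single color to each clique, and by symmetry any two cliques are joined in a single color. The induced coloring of $K_N$, where $N=4^d$, has $(N^3-N)/15$ rainbow triangles. It is $R_d$ by Theorem \ref{thm:BHL}.
\end{proof}

\begin{lemma}\label{lem:clones}
Let $y\ge7$, and let $f$ be the row functional of $B_d$ with $\eps=0$. Its maximizers are exactly the rows of $B_d$.
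\end{lemma}

\begin{proof}
The functional depends only on the block averages of a row and is affine in each. Consider a row with one color on each block. If it has $n$ blocks of color $0$ and forms $R$ rainbow triangles with $R_d$, then $f=y^2R+2yn$. A row of $B_d$ has $n=1$ and $R=(N^2-1)/5$, where $N=4^d$.

Let $M$ count the pairs of blocks $(u,v)$ such that the row has color $0$ on $u$, and on $v$ has a nonzero color different from that of $uv$. Replace each color $0$ part of the row by a rescaled row of $W^{\rb}$. The bound $\Gamma\le1/5$ gives
\[
R+\frac n5+\frac29\binom n2+\frac M3\le\frac{N^2}5 .
\]
If $n=0$, integrality gives $R\le(N^2-1)/5$, so the row loses at least $2y$ against a row of $B_d$. If $n=1$, it loses unless $M=0$, in which case it is a row of $B_d$. If $n\ge2$, it loses at least $(n-1)(y^2/5+ny^2/9-2y)>0$. Two rows of $B_d$ differ on at least two blocks, so no proper mixture is a maximizer.
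\end{proof}

\subsection{Pure Kernels}

Use the complete tree of depth $d$. At a leaf, define the noise as the essential supremum of $1-W_0$. Let $\cD_d$ consist of the kernels with $y\in[6.9,14.1]$, all $|\xi_\nu|\le1$, and noise at most $e^{-4^j/(4\eps)}$ at nodes of height $j\ge0$. Call a kernel \emph{pure} if it can be organized so as to lie in $\cD_d$ with all $|\xi_\nu|\le1/2$ and noise at most $e^{-4^j/(3\eps)}$.

By \eqref{eq:Q4}, on $\cD_d$ we have $\ddot Q_\nu\ge\frac25(x_\nu-7)|\dot\xi_\nu|^2-\frac25\dot x_\nu^2$, and $x_\nu\ge26$ at internal nodes. So Lemma \ref{lem:concave} applies, with all $L_\nu\le5$. Let $e_d(x)$ be the maximum of $E$ over $\cD_d$.

The maximizing kernel is unique, so it is invariant under translating the children of any node by an element of $\mathbb F_2^2$. Its leaves therefore have equal masses, and its dilations stay in $\cD_d$. They touch $e_d$ from below. Together with Lemma \ref{lem:concave}, this shows that $e_d'$ exists and is $C$-Lipschitz. Summing \eqref{eq:add} over the nodes gives, as $\eps\to0$ and uniformly in $d$,
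\begin{equation}\label{eq:ed}
e_d(x)=x\big(g(y)+o(1)\big),\qquad e_d'(x)=2y-y^2/5+o(1).
\end{equation}
Suppose $W\in\cD_d$ has $y\in[7,14]$, all $|\xi_\nu|\le1/2$, and $E(W)\ge e_d(x)-\tau$ with $\tau$ small. Dilating it to the masses $x\pm\sqrt\tau$ and comparing with $e_d$ gives
\begin{equation}\label{eq:slope}
|\mu(W)-e_d'(x)|\le C\sqrt\tau .
\end{equation}
By \eqref{eq:add} and \eqref{eq:mu}, a kernel whose top-level noise is $\ngl(x)$ satisfies
\begin{equation}\label{eq:muadd}
x\mu(W)=\sum_ix_i\mu(W_i)-3Q+\ngl(x).
\end{equation}
By \eqref{eq:add}, the four parts of the maximizer over $\cD_{d+1}$ are within $\ngl(x)$ of optimal in $\cD_d$. Hence \eqref{eq:slope} and \eqref{eq:muadd} give
\begin{equation}\label{eq:edstep}
e_{d+1}'(x)=e_d'(x/4)+\ngl(x).
\end{equation}

\begin{lemma}\label{lem:base}
Fix $d\ge1$. There are $r',\kappa>0$ such that, for small $\eps$, every admissible $W$ has the following properties. If $|y-15/2|\le r'$, it is pure. If $y\in[15/2,14]$, it is pure or $\mu(W)\ge e_d'(x)+\kappa$.
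\end{lemma}

\begin{proof}
Take admissible kernels that are not pure, with $\eps\to0$ and $y$ converging to a point of $[15/2,14]$. Along a subsequence they converge in cut distance to a maximizer $U$ of $E_0$, and their slopes converge to that of $U$.

We claim that $U\ne B_d$. Otherwise the convergence holds in $L^1$ after relabeling. By Lemmas \ref{lem:first} and \ref{lem:clones}, almost every row is then within $o(1)$ of a row of $B_d$, uniformly. Assign each vertex to the corresponding leaf. The leaf masses are $y+o(1)$, and all $\Lambda_a$ are within $o(1)$ of their values for $B_d$. Inside a leaf of $B_d$ we have $\Lambda_0=2$ and all other $\Lambda_a=0$. For a pair separated at $\nu$, the template color has $\Lambda_a=x_\nu/2$ and the other colors have $\Lambda_a\le x_\nu/6$. Lemma \ref{lem:first} now makes the kernels pure, a contradiction.

Dilate $U$ and $B_d$ to mass $x'$. The difference of their $E_0$-values is $x'^2$ times an affine function of $x'$. It is negative at $x'=\frac{15}24^d$ by Lemma \ref{lem:peak}, and nonnegative at the limiting mass. So the limit of $y$ exceeds $15/2$, and $U$ has strictly larger slope than $B_d$. In view of \eqref{eq:ed}, neither assertion can fail along such a sequence.
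\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

Choose $d_*$ so that every admissible kernel of mass at least $7\cdot4^{d_*}$ splits with $|\xi|\le1/2$. This is possible by Lemma \ref{lem:split} and \eqref{eq:bal4}. For $d>d_*$ and $y\in[7,14]$, such a kernel is pure whenever its four parts are.

\emph{Step 1: a uniform interval of pure kernels.} By Lemma \ref{lem:peak} and the bound $\int h(W)=O(x)$, we have $E(x)\le(15/4+C\eps)x$ for all $x$. Also $E(4^jy)\ge4^jy\,g(y)$. For an admissible kernel of mass $4^jy$ with $j>d_*$, equations \eqref{eq:rec} and \eqref{eq:Q4} therefore give
\[
|\xi|\le|y-15/2|+C\sqrt\eps .
\]
Passing to a part thus multiplies $|y-15/2|+C\sqrt\eps$ by at most $1+4^{1-j}$. The product of these factors over $j>d_*$ is less than $2$.

Let $r'\le1/2$ be given by Lemma \ref{lem:base} at depth $d_*$. Put $r=r'/4$, and take $C\sqrt\eps\le r$. If $d\ge d_*$ and $|y-15/2|\le r$, all nodes of height $d_*$ in an admissible kernel are pure, and hence so is the kernel. Lemma \ref{lem:concave} now proves (1).

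\emph{Step 2: a gap in the slopes.} Choose $d_1\ge d_*$ large in terms of $r$. Let $\kappa$ be given by Lemma \ref{lem:base} at depth $d_1$, and put $\kappa_d=5^{d_1-d}\kappa$. We claim that for small $\eps$, all $d\ge d_1$ and $y\in[15/2,\,13+4^{-d}]$,
\begin{equation}\label{eq:gap}
\text{every admissible kernel is pure or has }\mu(W)\ge e_d'(x)+\kappa_d .
\end{equation}
The case $d=d_1$ is Lemma \ref{lem:base}. Suppose $W$ is admissible and not pure at depth $d+1$. By Step 1, $y>15/2+r$. By \eqref{eq:bal4}, the values of $y$ for its parts differ from this by $O(16^{-d})$. So the parts lie in the range of the induction hypothesis.

Put $u_i=\mu(W_i)-e_d'(x_i)$ and $u=\max_iu_i\le C$. A pure part has $u_i=\ngl(x)$, by Lemma \ref{lem:inherit} and \eqref{eq:slope}. Some part is not pure, so $u\ge\kappa_d$. For small $\eps$, all terms $\ngl(x)$ below are at most $\kappa_d/100$, simultaneously for every $d$.

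Dilating the parts at fixed total mass and joining them by the template cannot give a value above $E(x)$. The present masses attain $E(x)$ up to $\ngl(x)$, and the second derivatives in the masses are $O(x)$. So $\mu(W_i)-\partial_iQ$ is independent of $i$ up to $\ngl(x)$. By \eqref{eq:Q4},
\[
\tfrac x3|\xi_i-\xi_j|\le|\mu(W_i)-\mu(W_j)|+\ngl(x)\le2u+C|\xi_i-\xi_j|,
\]
and thus $|\xi|\le Cu/x$. Substituting this into \eqref{eq:muadd} and using \eqref{eq:edstep}, we obtain
\[
\mu(W)\ge e_{d+1}'(x)+\frac u4-\frac{Cu}x+\ngl(x)\ge e_{d+1}'(x)+\frac{\kappa_d}5,
\]
since $d_1$ is large. This proves \eqref{eq:gap}.

\emph{Step 3: the transition.} At $y=15/2$ the maximizer is pure. At $y=13$ no maximizer is pure, by \eqref{eq:ed}: the kernel $B_{d+1}$ has value $xg(13/4)$, and $g(13/4)>2.5>1.8>g(13)$.

Suppose $E$ were differentiable throughout $y\in[15/2,13]$. By \eqref{eq:semi}, $E'-e_d'$ would be continuous there. By \eqref{eq:slope} it vanishes wherever a pure maximizer exists, and by \eqref{eq:gap} it is at least $\kappa_d$ everywhere else. Both cases occur, which contradicts the intermediate value theorem. This proves (2). \hfill$\Box$

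\end{document}
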